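# Tailoring Fault-Tolerance to Whole Circuits with Additive Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract**—Fault-tolerant compilation usually protects one gate at a time, which multiplies the size of a circuit. Chen and Rengaswamy proposed to protect a logical block as a whole, and did so for one Clifford Trotter kernel on the $[\![n,n-2,2]\!]$ codes. In this work, we show that entire circuits can be protected on any stabilizer code at an *additive* cost. Let a Clifford circuit with $G$ two-qubit gates and depth $D$ realize a logical gate on an $[\![n,k,d]\!]$ code, where $G$ is polynomial in $n$ and $d\le n^{1-\epsilon}$. We make it fault-tolerant to the full distance $d$ with $G+O(nd)$ two-qubit gates and depth $D+O(d+\log n)$. The best earlier general bound known to us adds $O(Gd^2\log(Gd))$ gates. If the circuit also has $m$ $T$ gates, then any $d-1$ faults can be detected with $G+O(nd+md^{4.5})$ two-qubit gates. On the $[\![k+2,k,2]\!]$ codes, a logical circuit of polynomial size therefore costs its *unencoded* two-qubit gate count plus $O(k+m)$. We prove that an additive term linear in $k$ is necessary.

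## I. Introduction

Quantum error correction protects a computation only if the encoded gates do not turn a few faults into a logical error. Circuits produced by synthesis algorithms rarely have this property, so gates must be added to them. The number of added gates is the price of fault-tolerance, and we ask how small it can be.

Chen and Rengaswamy [1] argued that this price should fall when a logical circuit is protected as a whole. They considered one Clifford quantum simulation kernel (C-QSK) on $k$ logical qubits of the $[\![n,n-2,2]\!]$ code. For a kernel with an even number $h$ of Hadamard gates, their solve-and-stitch algorithm achieves depth $(2+2h)k-h^2-h+6$, counting each two-qubit gate as one layer [1, Thm. 13]. Flag gadgets are then added to detect one fault. This depth is linear in $k$ for bounded $h$, but quadratic for $h=k/2$.

Popov *et al.* [2] improved these circuits for small and large $h$, without enforcing fault-tolerance. Symplectic transvections give kernels of linear size on any stabilizer code [3], but a recent study on the $[\![8,3,3]\!]$ code shows that it is hard to make them retain the code distance [4]. The general methods of protection have two limitations:

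1. Flag methods with a worst-case guarantee pay for every gate. At distance two, the gadgets of [5], [6] multiply the gate count by a constant. At distance $d$, Anker and Marvian [7] protect any Clifford circuit with $G$ two-qubit gates using $O(Gd^2\log(Gd))$ extra CNOTs and $O(d^2\log(Gd))$ ancillas.
2. Coherent Pauli checks [8]–[10] and Clifford noise reduction [11] check a circuit as a whole. They reduce its error rate, but do not guarantee the distance of a given code.

We combine the guarantee of the first approach with the economy of the second. Every Clifford gate of the given circuit is executed once, unprotected. Around the circuit we place $O(d)$ nested rounds of random checks. Each round evaluates $\Theta(\log n)$ checks at once, but uses only $O(n)$ gates. Fewer than $d$ faults leave most rounds untouched, and one untouched round certifies everything inside it.

Table I compares the costs for Clifford circuits. The method also handles $T$ gates. Hence it applies to complete Trotter circuits, including non-Clifford kernels.

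**Table I.** Cost of fault-tolerance for a Clifford circuit with $G\ge n$ two-qubit gates. The last row assumes that $G$ is polynomial in $n$ and $d\le n^{1-\epsilon}$.

| Method | Distance | Extra two-qubit gates | Ancillas |
|---|---|---|---|
| Gate gadgets [5], [6] | $2$ | $\Theta(G)$ | $2$ |
| Anker and Marvian [7] | $d$ | $O(Gd^2\log(Gd))$ | $O(d^2\log(Gd))$ |
| Corollary 7(b) | $d$ | $O(nd\log G)$ | $O(d^2\log G)$ |
| Corollary 7(a) | $d$ | $O(nd)$ | $O(d^2n^{\epsilon})$ |

Several ingredients come from earlier work. Random two-sided checks appear in [9], and checks for circuits with non-Clifford rotations in [10]. Random subsets of stabilizers replace the full syndrome in [12], and a syndrome check is placed inside the flags in [7]. Verified ancillas go back to Shor [13], and cat states are protected by sparse graphs in [14]. Sharing all parities of $\log n$ bits is the classical "four Russians" method, used for CNOT circuits in [15]. Our contribution is a circuit that uses this sharing fault-tolerantly, and the resulting additive bounds.

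Section II fixes the model, and Section III illustrates the idea for one fault. Section IV gives the general construction. Section V derives its cost, the applications and a lower bound. Section VI discusses its scope, and Section VII concludes. All proofs are in the appendix.

## II. Preliminaries

### A. Quantum Simulation Kernel (QSK)

A kernel is a circuit for $\exp(-\imath\theta E/2)$, where $E$ is a Hermitian Pauli operator of weight $w$. It changes bases, computes the parity of $w$ qubits, applies $R_z(\theta)$, and reverses the first two steps. A balanced parity tree gives $2(w-1)$ CNOTs and depth $O(\log 2w)$. The kernel is Clifford for $\theta=\pi/2$, and it needs one $T$ gate when $\theta$ is an odd multiple of $\pi/4$. A Trotter circuit is a sequence of kernels.

For even $n$, the $[\![n,n-2,2]\!]$ code has stabilizer generators $X^{\otimes n}$ and $Z^{\otimes n}$. Its logical operators are $\overline{X_i}=X_1X_{i+1}$ and $\overline{Z_i}=Z_{i+1}Z_n$.

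### B. Model for Circuits and Faults

Circuits consist of one- and two-qubit gates, single-qubit preparations and measurements, and idle steps. Any two qubits may interact, and depth counts layers of operations on disjoint qubits. There is no feed-forward. A *flag* is a parity of measurement outcomes that is zero in the absence of faults.

A *fault* is an arbitrary error on the qubits of one operation, including the operations that we add. An error on one input qubit also counts as a fault. By linearity, it suffices to consider Pauli faults.

A circuit realizes a logical gate $U$ *fault-tolerantly to distance $d$* if two conditions hold:

1. Without faults, it applies $U$ to every codeword.
2. For any $s<d$ faults and any measurement record that raises no flag, it acts on codewords as a linear combination of operators $EU$, where $E$ is a Pauli operator of weight at most $s$.

This follows the flag condition of [16]. It is preserved under composition. On a code of distance $d$, it implies that fewer than $d$ faults never cause an undetected logical error.

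### C. Payloads

We call the circuit to be protected the *payload*. It acts on $n\ge2$ qubits that start in a stabilizer code $\mathcal Q$. It consists of $G$ two-qubit Clifford gates, any number of single-qubit Clifford gates, and $m$ *exposed operations*. An exposed operation is an arbitrary single-qubit gate, or a $Z$-measurement followed by a reset to $|0\rangle$.

Cut the wires at the exposed operations, and let $N=n+m$. The remaining gates form a Clifford unitary $V$ on $N$ wire segments. The start of a segment is an *entry*, its end is an *exit*, and both are *ports*. Thus an entry is an input or follows an exposed operation, and an exit is an output or precedes one.

For $w=(x,z)\in\mathbb F_2^{2N}$ write $P(w)=X^xZ^z$, and let $\langle\cdot,\cdot\rangle$ be the symplectic inner product. Let $M$ be the symplectic matrix with $VP(w)V^\dagger\propto P(Mw)$. The stabilizer of $\mathcal Q$, placed on the inputs, defines a subspace $S\subseteq S^\perp\subseteq\mathbb F_2^{2N}$. For $g\in S$, let $\hat g\propto P(g)$ be the stabilizer element with the correct sign.

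## III. Detecting One Fault via Pauli Checks

A coherent Pauli check for a Clifford circuit $V$ uses an ancilla in $|+\rangle$. The ancilla controls a Pauli operator $P$ before $V$ and $VPV^\dagger$ after it, and is then measured in the $X$ basis [8], [9]. The cost of a check does not depend on the size of $V$. A counting argument for this known circuit already gives small explicit constants under the criterion of [1].

**Lemma 1.** *Let a Clifford circuit with $G\ge1$ two-qubit gates preserve the $[\![n,n-2,2]\!]$ code, and let $r=\lfloor\log_2 15G\rfloor+1$. Then $r+1$ ancillas and at most $2(n+1)r$ extra two-qubit gates ensure that every single fault raises a flag, gives a nonzero output syndrome, or is harmless.*

*Proof.* See Appendix A.

Three obstacles remain. The checks cost $\Theta(n\log G)$ gates. Several faults in the checks can conceal each other. Finally, a small input error can spread through $V$ and combine with a small output error into a logical operator. The next section removes all three.

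## IV. Realizing Circuits on Any Stabilizer Code

Assume that $d\le N$, and that every Pauli operator of weight below $d$ that commutes with the stabilizer of $\mathcal Q$ belongs to it up to phase. Choose an integer $b\ge1$ with $d\,2^b\le 2N$, and set

$$R=\left\lceil \frac{24\,d\log_2(G+N)}{b}\right\rceil. \tag{1}$$

### A. Rounds of Checks

Round $i\in\{1,\dots,R\}$ is specified by two linear maps

$$a_i:\mathbb F_2^b\to S^\perp,\qquad g_i:\mathbb F_2^b\to S.$$

Controlled on a value $c\in\mathbb F_2^b$, the round applies $P(a_i(c)+g_i(c))$ to the entries and $P(Ma_i(c))$ to the exits. The map $a_i$ checks for errors inside the round. The map $g_i$ checks the syndrome of errors that arrived before it.

The rounds are nested. They act in the order $1,\dots,R$ on each entry and $R,\dots,1$ on each exit. Accordingly, we divide the wire at each port into $R$ consecutive *slots*, one per round. Slot $R$ is adjacent to $V$, and input errors belong to slot $1$.

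Define the phase $\varphi_i(c)$ by

$$P(Ma_i(c))\,V\,P(a_i(c)+g_i(c))=\varphi_i(c)\,V\,\widehat{g_i(c)}. \tag{2}$$

**Lemma 2.** *The diagonal gate $|c\rangle\mapsto\varphi_i(c)^{-1}|c\rangle$ is a product of powers of Phase gates and at most $\binom b2$ CZ gates.*

*Proof.* See Appendix B.

### B. The Flag Register

Each round has its own register. Every qubit $q$ of the register has a nonzero *label* $\lambda(q)\in\mathbb F_2^b$, and the intended state is proportional to

$$\sum_{c\in\mathbb F_2^b}\varphi_i(c)^{-1}\bigotimes_q|\lambda(q)\cdot c\rangle. \tag{3}$$

Each coordinate of $a_i(c)+g_i(c)$ and of $Ma_i(c)$ has the form $v\cdot c$. If $v\ne0$, we assign to that coordinate its own qubit with label $v$, called a *leg*. The leg controls one CZ (for a $z$ coordinate) or one CNOT (for an $x$ coordinate) on the port, with the CZ first. We call these gates *couplings*. A round has at most $4N$ couplings, whatever the value of $b$.

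We must prevent a few faults from flipping many legs. We use the following theorem of Pippenger [17]. For every $p$, there is a directed acyclic graph of bounded degree with $p$ inputs, $p$ outputs and $O(p)$ edges, in which any $j$ inputs are joined to any $j$ outputs by $j$ vertex-disjoint paths.

Take $p=3d$ and forget the directions. For each $j$, add a new vertex, called a *terminal*, adjacent to input $j$ and output $j$. The resulting graph $H$ has bounded degree, size $O(d)$, and the following property:

> (∗) Any two disjoint sets of $j$ terminals are joined by $j$ vertex-disjoint paths.

Divide the terminals into $d$ left, $d$ right and $d$ free terminals.

A *test* measures the parity of two or three register qubits, using CNOTs onto a fresh $|0\rangle$ ancilla and a $Z$-measurement. Let $u_1,\dots,u_b$ be the unit vectors. The register is built as follows.

1. **Seeds.** Prepare $b$ qubits in $|+\rangle$, with labels $u_1,\dots,u_b$, and apply Lemma 2. Use CNOTs to obtain one *seed* qubit for every nonzero label.
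2. **Cells.** A *cell* with label $v$ has one qubit for each vertex of $H$. Each is created in $|0\rangle$ and receives one CNOT from a seed or vertex with label $v$. We then perform an *edge test* on the endpoints of every edge.
3. **Chains.** Each label has a chain of one or more cells, just long enough to supply the free terminals needed below. Consecutive cells are joined by $d$ *link tests*. Each compares a right terminal of the first cell with a left terminal of the second.
4. **Linearity.** For each label $v$ of weight at least two, let $j$ be its last nonzero position. Perform $d$ link tests, each on three free terminals with labels $v$, $v+u_j$ and $u_j$. These are linearity tests in the sense of [18].
5. **Legs.** Further free terminals serve as the legs.

Each terminal is *used* in at most one link test or coupling, and only after the edge tests of its cell. Eventually every register qubit is measured in the $X$ basis, with outcome $y_q\in\mathbb F_2$. The flags are the test outcomes and the $b$ bits of

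$$\sigma_i=\sum_q y_q\,\lambda(q).$$

Call a fault *internal* to a round if it occurs on its register or test ancillas, but not at a coupling. For fixed Pauli faults, qubit $q$ holds the value $\lambda(q)\cdot c+\varepsilon_q$ in branch $c$. The bit error $\varepsilon_q$ may change with time, but it does not depend on $c$.

**Lemma 3.** *Suppose that a round has $s<d$ internal faults and that all its tests pass. Then there is $c^*\in\mathbb F_2^b$ such that all but at most $s$ legs have $\varepsilon_q=\lambda(q)\cdot c^*$ when they are used.*

*Proof.* See Appendix C.

The shift $c^*$ only renames the branches. The lemma says nothing about phase errors on the register. These can corrupt $\sigma_i$ arbitrarily, but they affect only one round.

### C. Choosing the Checks

A *pattern* is a list of $d-1$ items, each of one of three kinds:

- an empty item;
- a *core error*, which is a Pauli error after a two-qubit gate of $V$ or on one entry of $V$, pulled back to the entries;
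- a round index $j$, together with at most one single-qubit Pauli error in slot $j$ of a port.

A round is *clean* if its index does not occur in the pattern. For a clean round $i$, we split the errors into three sums:

- $f_i$ is the sum of the entry errors in slots $j<i$.
- $\rho_i$ is the sum of the exit errors in slots $j<i$.
- $e_i$ is the sum of all other errors, with exit errors pulled back by $M^{-1}$.

Thus $f_i$ occurs before round $i$, $e_i$ inside it, and $\rho_i$ after it.

**Lemma 4.** *Choose the maps $a_i,g_i$ independently and uniformly at random. With probability at least $1-1/(G+N)$, the following holds for every pattern. If*

$$\langle f_i,g_i(c)\rangle+\langle e_i,a_i(c)\rangle=0 \tag{4}$$

*for all clean rounds $i$ and all $c$, then some clean round has $f_i\in S^\perp$ and $e_i\in S$.*

*Proof.* See Appendix D.

**Algorithm 1** (protection of a payload).

1. Cut the payload at its exposed operations and compute $M$.
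2. Set $R$ by (1), draw the maps $a_i,g_i$, and compute $\varphi_i$ from (2).
3. Build the $R$ flag registers.
4. Run the payload, with the nested couplings inserted at its ports.
5. Measure the registers and report the flags.

We can now state the main result of this section. In the language of fault equivalence [19], it moves every unflagged fault to the boundary of the Clifford part.

**Theorem 5.** *Suppose that the maps satisfy Lemma 4. Without faults, the circuit of Algorithm 1 acts on $\mathcal Q$ as the payload does and raises no flag. With $s<d$ faults, every record that raises no flag gives a linear combination of operators of the following form on $\mathcal Q$: the ideal payload, with Pauli errors at no more than $s$ exposed operations and output qubits in total.*

*Proof.* See Appendix E.

Here an error at an exposed operation consists of one Pauli operator before it and one after it. No errors remain on the inputs or at the Clifford gates.

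## V. Gate Count and Depth Analysis

**Theorem 6.** *Algorithm 1 uses $G+O(NR)$ two-qubit gates. Let the payload have depth $D$, with exposed operations in $D_e$ of its layers. The circuit can be scheduled in either of two ways:*

1. *with depth $D+4R(D_e+1)+O(\log N)$ and $O(NR)$ ancillas;*
2. *with $O(d\,2^bR)$ ancillas, which are reset and reused.*

*Proof.* See Appendix F.

From now on, fix $0<\epsilon<1$ and $\kappa\ge2$. Implied constants may depend on these two numbers. Taking $b=\Theta(\log N)$ in (1) gives $R=O(d)$ for circuits of polynomial size.

**Corollary 7.** *Let an $n$-qubit Clifford circuit with $G$ two-qubit gates and depth $D$ realize a logical gate $U$ on an $[\![n,k,d]\!]$ stabilizer code. Then $U$ can be realized fault-tolerantly to distance $d$ with the following costs.*

*(a) If $G=O(n^\kappa)$ and $d=O(n^{1-\epsilon})$, then*

$$G+O(nd)$$

*two-qubit gates suffice. One can have either depth $D+O(d+\log n)$ with $O(nd)$ ancillas, or $O(d^2n^\epsilon)$ ancillas.*

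*(b) For all $G$ and $d$, it suffices to use $G+O(nd\log(G+n))$ two-qubit gates and $O(d^2\log(G+n))$ ancillas.*

*In both cases, any $\lfloor(d-1)/2\rfloor$ faults can be corrected from the flags and an error-free syndrome of the output, without postselection.*

*Proof.* See Appendix G.

The assumption on $G$ does not restrict the optimal gate count. Every logical Clifford gate has a physical Clifford realization [20], and every $n$-qubit Clifford operator has a circuit with $O(n^2/\log n)$ gates [21]. Hence, for $d=O(n^{1-\epsilon})$, *every* logical Clifford gate can be realized at full distance with $O(n^2/\log n)$ two-qubit gates.

To handle a $T$ gate, we encode its qubit in a small code with a transversal $T$ gate. The encoder becomes part of $V$, so it need not be fault-tolerant.

**Corollary 8.** *Let an $n$-qubit circuit of depth $D$, with $G$ two-qubit Clifford gates, $m$ $T$ gates and any single-qubit Clifford gates, realize a logical gate on an $[\![n,k,d]\!]$ stabilizer code. Assume that $G=O((n+m)^\kappa)$ and $d=O((n+m)^{1-\epsilon})$. Then the logical gate can be realized fault-tolerantly to distance $d$ with*

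$$G+O(nd+md^{4.5})$$

*two-qubit gates. For fixed $d$, one can have either depth $O(D+\log(n+m))$ or $O((n+m)^\epsilon)$ ancillas.*

*Proof.* See Appendix H.

We now return to the code family of [1]. Here $G$ can be taken to be the gate count of the unencoded circuit.

**Corollary 9.** *Let $k$ be even. Consider an unencoded $k$-qubit Clifford$+T$ circuit of depth $D$, with $m$ $T$ gates and $G=O((k+m)^\kappa)$ two-qubit gates. It can be realized on the $[\![k+2,k,2]\!]$ code, fault-tolerantly to distance two, with $G+O(k+m)$ two-qubit gates and depth $O(D+\log(k+m))$. For $m=0$, the depth is $D+O(\log k)$.*

*In particular, consider a Trotter circuit of $L\le k^\kappa$ kernels with weights $w_1,\dots,w_L$ and angles in $\frac\pi4\mathbb Z$, of which $m$ are non-Clifford. It can be realized with*

$$2\sum_{j=1}^L(w_j-1)+O(k+m)\ \text{ two-qubit gates and depth }\ O\Big(\log k+\sum_{j=1}^L\log 2w_j\Big).$$

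*Proof.* See Appendix I.

For one C-QSK, this gives $O(k)$ two-qubit gates and depth $O(\log k)$ for every $h$, including all flag circuits. For a sequence of kernels, the $O(k)$ term is paid only once. Whenever $k+m=o(G)$, the fault-tolerant circuit has $(1+o(1))G$ two-qubit gates.

The linear term cannot be removed, even under the weaker criterion of [1].

**Theorem 10.** *For even $n\ge6$, the logical gate*

$$U=\prod_{j=1}^{n/2}\exp\left(-\imath\tfrac{\pi}{4}Z_{2j-1}Z_{2j}\right)$$

*of the $[\![n,n-2,2]\!]$ code has a circuit with $n/2$ two-qubit gates. Consider any Clifford circuit for $U$, with any number of ancillas, in which the data qubits carry the output and are not measured or reset. If no single fault causes an undetected logical error, then the circuit has at least $n-2$ two-qubit gates.*

*Proof.* See Appendix J.

Together with Corollary 7, this shows that the worst-case price of fault-tolerance for logical Clifford gates on this family is $\Theta(n)$ two-qubit gates.

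## VI. Discussion

### A. Other Payloads

Theorem 5 makes no assumption about the output code, so it also covers Clifford circuits that switch between codes. Taking $\mathcal Q$ to be the state $|0\rangle^{\otimes n}$ gives verified preparation of any stabilizer state at the same additive cost.

A rotation by an arbitrary angle can be left as an exposed operation. Unflagged faults are then equivalent to errors at the rotations and on the outputs. Errors at the rotations remain harmful. To remove them, one can first approximate the rotation by Clifford and $T$ gates and then apply Corollary 8. Dedicated gadgets for dyadic angles are given in [22].

### B. Limitations

Our guarantee concerns the total number of faults, as do those in Table I. It is not a threshold theorem. For payloads with $T$ gates we prove detection only. For Clifford payloads, our decoder also needs the output syndrome, and we do not claim that it is efficient for growing $d$.

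The constants in Theorem 6 are large and have not been optimized. For small devices at distance two, Lemma 1 or the two-ancilla gadgets of [5], [6] will be preferable. The construction also uses all-to-all connectivity.

## VII. Conclusion and Future Work

We showed that a circuit can be brought to the full distance of any stabilizer code by adding gates only at its inputs, outputs and non-Clifford gates. For fixed distance and polynomial circuit size, the cost is linear in the number of qubits and $T$ gates. This extends the programme of [1] from one Clifford kernel on one code family to complete Clifford$+T$ circuits on arbitrary stabilizer codes.

Three questions remain open. We do not know whether the factor $d$ in $O(nd)$ is necessary. It would be useful to obtain a linear additive cost with a constant number of ancillas. Finally, one would like to correct faults in the presence of $T$ gates while keeping the overhead additive.

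## Appendix: Proofs for All Results

### A. Proof of Lemma 1

A fault in the given circuit $V$ is equivalent to a single-qubit input error or to one of the $15G$ nontrivial Pauli errors that follow a two-qubit gate. Pull the latter back to the input. Each anticommutes with a uniformly random Pauli operator with probability $1/2$. Hence $r$ random operators miss $15G\,2^{-r}<1$ of them on average, and some choice $P_1,\dots,P_r$ misses none.

Apply nested coherent checks for $P_1,\dots,P_r$. Add one ancilla in $|0\rangle$ that receives a CNOT from each check qubit before all couplings, and another after them. Measure it in the $Z$ basis. This uses at most $(2n+2)r$ two-qubit gates, and the checks detect all $15G$ errors above.

Consider any other fault. A bit flip of a check qubit between its two extra CNOTs flips the extra ancilla. There is one way to cancel this flip with the same fault, namely $XX$ after the first CNOT. That error equals an $X$ on $|+\rangle$ before the CNOT, which is trivial. Phase errors on ancillas do not reach the data. The only remaining effect is one single-qubit data error before or after $V$. Since $V$ preserves the code, this error gives a nonzero output syndrome. ∎

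### B. Proof of Lemma 2

Drop the index $i$. By (2), $\varphi(c)I=F_1(c)F_2(c)F_3(c)$, where

$$F_1(c)=V^\dagger P(Ma(c))V,\qquad F_2(c)=P(a(c)+g(c)),\qquad F_3(c)=\widehat{g(c)}.$$

We have $P(x,z)P(x',z')=(-1)^{z\cdot x'}P(x+x',z+z')$. Therefore $F_l(c)F_l(c')=\pm F_l(c+c')$, with a sign that is bilinear in $(c,c')$. The commutation signs between $F_l(c)$ and $F_{l'}(c')$ are also bilinear. Hence

$$\varphi(c+c')=(-1)^{B(c,c')}\varphi(c)\varphi(c')$$

for a bilinear form $B$. Since $\varphi(0)=1$, setting $c=c'$ gives $\varphi(c)\in\{\pm1,\pm\imath\}$. Induction on the weight of $c$ gives

$$\varphi(c)=\prod_j\varphi(u_j)^{c_j}\prod_{j<l}(-1)^{B(u_j,u_l)c_jc_l}.$$

The inverse of this function has the required form. ∎

### C. Proof of Lemma 3

We charge each internal fault to at most one object.

- A fault in a link test is charged to that test.
- A fault in an edge test is charged to an endpoint of the edge. If it acts on an endpoint, we choose that one.
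- Any other fault that acts on a vertex after its creation and before its use is charged to that vertex. For a vertex that is never used, this period lasts until its measurement.

A fault on a CNOT that creates a vertex is thus charged only to the control, and only if the control is a vertex. We make no assumption about the error that a vertex has at its creation.

After its creation, a vertex is only ever a control. So the bit error of an uncharged vertex stays constant until it is used or measured. For a terminal, $\varepsilon_q$ denotes the bit error at that moment.

Consider a cell $\gamma$ with $s_\gamma$ faults charged to its vertices. Let $\beta_\gamma$ be the majority value of $\varepsilon_q$ over its terminals, with ties broken arbitrarily. Call the other terminals *deviant*, and suppose that there are $j$ of them. By (∗), they are joined to $j$ non-deviant terminals by vertex-disjoint paths.

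If such a path had no charged vertex, then its bit errors would be constant and its edge tests would be fault-free. These tests pass, so its two ends would have equal errors. This is a contradiction. Hence every path contains a charged vertex, and $j\le s_\gamma$.

Call a link test *spoiled* if it is charged or uses a deviant terminal. Each terminal is used at most once, so at most $s<d$ link tests are spoiled. Every group of $d$ link tests therefore contains an unspoiled test. Its outcome is the sum of the values $\beta_\gamma$ of the cells involved, and this outcome is zero.

The chain tests now show that $\beta_\gamma=\beta(v)$ depends only on the label $v$ of the cell. The linearity tests show that $\beta(v)=\beta(v+u_j)+\beta(u_j)$, where $j$ is the last nonzero position of $v$. By induction, $\beta(v)=v\cdot c^*$ with $c^*_j=\beta(u_j)$. Only deviant legs can violate the claim, and there are at most $\sum_\gamma s_\gamma\le s$ of them. ∎

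### D. Proof of Lemma 4

The number of possible items is at most

$$1+(15G+3N)+R(1+6N)\le\Lambda:=15(G+NR).$$

So there are at most $\Lambda^{d-1}$ patterns. The patterns and their vectors $f_i,e_i$ do not depend on the random maps.

Fix a pattern in which every clean round has $f_i\notin S^\perp$ or $e_i\notin S$. In the first case, $\langle f_i,g\rangle$ is a uniform bit for uniform $g\in S$. In the second case, $\langle e_i,a\rangle$ is a uniform bit for uniform $a\in S^\perp$. The values $a_i(u_j)$ and $g_i(u_j)$ are independent and uniform. Thus a clean round satisfies (4) for all $c$ with probability $2^{-b}$, independently of the other rounds. There are at least $R-d+1$ clean rounds, so the total failure probability is at most

$$\Lambda^{d-1}\,2^{-b(R-d+1)}. \tag{5}$$

Let $\mu=\log_2(G+N)\ge1$. Since $b\le\log_2 2N\le2\mu$, Eq. (1) gives $R\ge12d$. Hence

$$b(R-d)\ge bR/2\ge12d\mu.$$

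Also $R\le24N(G+N)$, so $\Lambda\le360(G+N)^3$ and $\log_2\Lambda\le 9+3\mu\le12\mu$. Therefore $2^{b(R-d)}\ge\Lambda^d$, and (5) is at most $1/\Lambda\le1/(G+N)$. ∎

### E. Proof of Theorem 5

Fix the outcomes of the payload's own measurements. Each exposed operation is then a single-qubit operator $K_j$. For an $N$-qubit operator $A$, let $\mathcal T(A)$ be the $n$-qubit operator obtained by contracting, for each $j$, the exit before operation $j$ with the entry after it through $K_j$. The ideal payload is $\mathcal T(V)$. The map $\mathcal T$ is linear, and $\mathcal T(A\hat g)=\mathcal T(A)\hat g$ for $g\in S$.

The registers act on the data only as controls. We may therefore expand the circuit in branches $(c_1,\dots,c_R)$.

*Step 1: no faults.* Abbreviate $a_i(c_i)$ and $g_i(c_i)$ as $a_i$ and $g_i$. The data operator in a branch is $\mathcal T(W)$, where

$$W=P(Ma_1)\cdots P(Ma_R)\,V\,P(a_R+g_R)\cdots P(a_1+g_1).$$

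Apply (2) to round $R$, then to round $R-1$, and so on. Each resulting stabilizer commutes with the remaining entry operators, because $a_i+g_i\in S^\perp$. Hence

$$W=\prod_i\varphi_i(c_i)\;V\prod_i\hat g_i. \tag{6}$$

On $\mathcal Q$ the stabilizers act trivially, and the phases cancel those in (3). Every branch thus applies $\mathcal T(V)$.

For any $\tau\in\mathbb F_2^b$, suppose that branch $c$ of register $i$ carries the sign $(-1)^{\tau\cdot c}$. The amplitude of an outcome $y$ is then proportional to

$$\sum_c(-1)^{(\tau+\sigma_i)\cdot c}, \tag{7}$$

which vanishes unless $\sigma_i=\tau$. Here $\tau=0$, so $\sigma_i=0$. All tests pass, because the labels in each test sum to zero.

*Step 2: from faults to a pattern.* Fix $s<d$ Pauli faults for which all tests pass. Absorb the faults at exposed operations into the operators $K_j$, and let $s'$ count the other faults. We convert these into items as follows.

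- A fault in $V$ gives one core error. For a single-qubit fault, we first move it backward to the preceding two-qubit gate or entry.
- A data fault in slot $j$ gives one item with index $j$.
- A fault at a coupling of round $j$ gives one item with index $j$, which records its data component. The leg is not used again, so the component on the leg only contributes a phase that depends on $c_j$.
- For the $s_j$ internal faults of round $j$, apply Lemma 3 and rename $c_j+c^*$ as $c_j$. At most $s_j$ legs then apply an extra $X$ or $Z$ in slot $j$. This gives $s_j$ items with index $j$, some possibly without an error. All other effects are phases that depend only on $c_j$.

We obtain a pattern with at most $s'$ nonempty items. Its clean rounds have no faults at all.

*Step 3: the outcomes of clean rounds.* In each branch, move all errors of the pattern to the left of $W$. Passing the couplings of round $i$ produces a sign that depends only on $c_i$. By (6), every branch then applies the same data operator $\mathcal T(P(w)V)$ on $\mathcal Q$, multiplied by a product of phases $\prod_i\chi_i(c_i)$. Here $w$ is the total error on the exits.

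Let round $i$ be clean. The error $f_i$ passes both sides of the round and contributes the exponent

$$\langle f_i,a_i+g_i\rangle+\langle Mf_i,Ma_i\rangle=\langle f_i,g_i\rangle.$$

The error $e_i$ passes only the exit side and contributes $\langle Me_i,Ma_i\rangle=\langle e_i,a_i\rangle$. The error $\rho_i$ passes neither side. So, up to a constant,

$$\chi_i(c)=(-1)^{\langle f_i,g_i(c)\rangle+\langle e_i,a_i(c)\rangle}.$$

The sum over branches factorizes over the rounds. By (7), a record with $\sigma_i=0$ has nonzero amplitude only if (4) holds for all $c$.

*Step 4: the remaining error.* If no flag is raised, Lemma 4 provides a clean round $i$ with $f_i\in S^\perp$ and $e_i\in S$. Write $f_i=f'+f''$, where $f'$ is supported on the inputs and $f''$ on the other entries. Then $f'\in S^\perp$ and $f'$ has weight below $d$, so $f'\in S$.

Since $w=M(f_i+e_i)+\rho_i$, we have

$$P(w)V\;\propto\;P(\rho_i)\,V\,P(f'')\,P(f'+e_i).$$

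The last factor is a stabilizer up to phase, so it acts on $\mathcal Q$ as a scalar. The errors $\rho_i$ and $f''$ lie on outputs or next to exposed operations, and their total weight is at most $s'$. Adding the $s-s'$ faults absorbed in Step 2 proves the claim for Pauli faults. General faults follow by linearity. ∎

### F. Proof of Theorem 6

A round needs at most $3d\,2^b+4N$ free terminals, and each cell supplies $d$. Rounding up for each label gives at most $4\cdot2^b+4N/d$ cells. Each cell costs $O(d)$ gates, including the tests and couplings on its terminals.

To create the seeds, first copy the qubit with label $u_j$ onto $2^{j-1}-1$ fresh qubits by repeated doubling, for all $j$ in parallel. Then, for $j=2,\dots,b$ in turn, add to these copies the seeds whose labels are supported on the first $j-1$ positions. Together with Lemma 2, this takes $O(2^b)$ gates and depth $O(b)$. One round therefore costs $O(d\,2^b+N)=O(N)$ gates.

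For the first schedule, build all registers in advance and in parallel. Create the vertices of each label by repeated doubling, in depth $O(\log N)$. All tests take constant depth, since $H$ has bounded degree and each terminal is used at most once. The couplings add $2R$ layers at the inputs, $2R$ at the outputs, and $4R$ around each layer with exposed operations.

For the second schedule, keep the seeds and create cells from them on demand. When a cell has no free terminal left and another is needed, create its successor. Perform the new edge tests and the chain tests, and then measure the old cell. At most two cells per label are alive at any time, so each round needs $O(d\,2^b)$ qubits. The proofs of Lemma 3 and Theorem 5 apply to both schedules. ∎

### G. Proof of Corollary 7

Here $m=0$ and $N=n$, so Theorem 5 is exactly fault-tolerance to distance $d$. For (a), take

$$b=\left\lfloor\log_2\min(2N^\epsilon,\,2N/d)\right\rfloor. \tag{8}$$

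Then $b\ge1$, $d\,2^b\le2N$ and $b=\Theta(\log N)$, so $R=O(d)$. For (b), take $b=1$. The costs follow from Theorem 6.

The protected circuit is Clifford. Hence its flags and its output error are linear functions of the Pauli faults. Suppose that two sets of at most $\lfloor(d-1)/2\rfloor$ faults give the same flags and output syndrome. Their product has fewer than $d$ faults, raises no flag, and has zero syndrome. By Theorem 5, its output error is equivalent to one of weight below $d$, so it is a stabilizer. The two sets therefore require the same correction. ∎

### H. Proof of Corollary 8

On the $[\![15,1,3]\!]$ code, transversal $T^\dagger$ realizes the logical $T$ gate [23]. Concatenate this code $\lceil\log_3d\rceil$ times. The result has distance at least $d$ and length $\ell=O(d^{\log_315})=O(d^{2.5})$. It has a Clifford encoder with $O(\ell)$ gates, and transversal $T$ or $T^\dagger$ realizes its logical $T$ gate.

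Replace each $T$ gate of the circuit by the following steps.

1. Encode its qubit, using $\ell-1$ syndrome qubits in $|0\rangle$.
2. Apply the transversal gate, as $\ell$ exposed operations.
3. Invert the encoder.
4. Copy each syndrome qubit by CNOTs onto $d$ readout qubits.
5. Measure and reset the readout qubits, as exposed operations. Treat their outcomes as flags.

The syndrome and readout qubits start in $|0\rangle$. We append them to the input code, which preserves the hypothesis of Section IV, and regard their preparation faults as input errors. Now apply Algorithm 1. By Theorem 5, it suffices to consider errors at $s<d$ exposed operations and outputs.

We treat the replaced gates in time order. Assume that the syndrome qubits start in $|0\rangle$ and the readout qubits are in basis states. The errors in step 2 amount to an operator on fewer than $d$ qubits after the ideal transversal gate. Expand it in Pauli operators.

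A term with nonzero syndrome flips at least $d$ readout qubits. Errors at the preceding resets and the present measurements change fewer than $d$ outcomes, so this term raises a flag. A term with zero syndrome is a stabilizer, because its weight is below $d$. Hence, on an unflagged record, the five steps act as a scalar multiple of $T$ and restore the assumption. Only the output errors remain, and they have weight at most $s$.

The new payload has $N=n+O(md\ell)$ and $G+O(md\ell)$ two-qubit gates. With $b$ as in (8), we have $R=O(d)$. The total is $G+O(nd+md^2\ell)$, as claimed.

For fixed $d$, each replacement has constant depth and $N=O(n+m)$. Using separate work qubits for each $T$ gate, the first schedule gives the depth bound. Reusing one set of work qubits, the second schedule gives the ancilla bound. ∎

### I. Proof of Corollary 9

Let $n=k+2$. Place the unencoded state on qubits $2,\dots,n-1$, with qubits $1$ and $n$ in $|0\rangle$. Add the parity of qubits $2,\dots,n-1$ to qubit $1$. Apply a Hadamard to qubit $n$, and then a CNOT from it to every other qubit. This circuit maps

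$$X_{i+1}\mapsto X_1X_{i+1},\quad Z_{i+1}\mapsto Z_{i+1}Z_n,\quad Z_1\mapsto Z^{\otimes n},\quad Z_n\mapsto X^{\otimes n}.$$

So it is an encoder for the code.

The parity step takes $O(k)$ gates and depth $O(\log k)$, by computing and uncomputing a tree. The fan-out is a parity circuit conjugated by Hadamards, so it has the same cost.

Take as the payload the inverse encoder, followed by the unencoded circuit and the encoder. Apply Corollary 7 if $m=0$ and Corollary 8 otherwise. The statement about Trotter circuits follows from the kernel costs in Section II-A. ∎

### J. Proof of Theorem 10

Each factor of $U$ is a two-qubit Clifford gate that commutes with both stabilizer generators. This gives the circuit with $n/2$ gates. Now consider any circuit as in the statement.

First, no gate is the first two-qubit gate of two data qubits $i$ and $j$. Otherwise, the input operator $X_iX_j$ would propagate to a single fault at that gate. This operator maps codewords to codewords and is not a stabilizer. The fault would therefore cause an undetected logical error.

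Second, suppose that qubits $i$ and $j$ belong to different factors of $U$ and meet no two-qubit gate. The circuit then propagates $X_iX_j$ to a Pauli operator $E$ supported on $\{i,j\}$. Since the circuit realizes $U$, the operator $E^{-1}UX_iX_jU^\dagger$ must be a stabilizer. However,

$$UX_iX_jU^\dagger=\pm Y_iZ_{i'}Y_jZ_{j'},$$

where $i'$ and $j'$ are the partners of $i$ and $j$ in their factors. So $E^{-1}UX_iX_jU^\dagger$ has weight between two and four. Every nontrivial stabilizer has weight $n\ge6$, which is a contradiction.

Thus at least $n-2$ data qubits meet a two-qubit gate, and their first two-qubit gates are all distinct. ∎
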